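# The refined disk potential without gluing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimitroglou Rizell, Ekholm and Tonkonog proved that the Maslov index 2 disks on a monotone immersed Lagrangian surface define an invariant in the homology of a capped Chekanov–Eliashberg algebra. We give a proof that uses no symplectic field theory (SFT), no gluing theorem and no somewhere-injectivity theorem. Near a double point, a disk is an explicit matrix function times a nonvanishing holomorphic vector. The implicit function theorem then shows that a one-parameter moduli space is a trivalent graph, and the defining relation of the algebra is the conservation law at its vertices.

## 1. Introduction

### The theorem

Let $(X,\omega)$ be a closed connected symplectic 4-manifold. Let $L\subset X$ be an immersed closed oriented Lagrangian surface whose only singularities are transverse double points, of either sign. Assume $L$ is monotone in the sense of [DET]: after scaling $\omega$, every topological disk with corners has Maslov index $\mu=2\omega$, and $\mu\ne1$. In particular,

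$$\text{no disk with corners, and no sphere, has area in }(0,1).\tag{1}$$

Each double point has a Darboux chart in which $L=\mathbb R^2\cup i\mathbb R^2$. The two sheets meet the unit sphere in a Hopf link $\Lambda_1\cup\Lambda_2$. As in [DET], a tame almost complex structure $J$ is *admissible* if it equals $i$ near each double point in some such chart.

Let $L^\circ$ be $L$ minus its double points. Fix a spin structure on $L^\circ$ and a base point in each component. Let $\zeta$ be one of the base points.

We define the capped Chekanov–Eliashberg algebra $CE$ by its standard presentation [DET, §1.2 and §3]. It is generated over the group rings of the components of $L^\circ$ by four elements for each double point:

- $p$, from the first sheet to the second, and $q$, from the second to the first, of degree 0;
- $a_1,a_2$ of degree 1.

The differential is

$$da_1=1-\sigma_1t_1-pq,\qquad da_2=1-\sigma_2t_2-qp.\tag{2}$$

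Here $1$ is the relevant idempotent and $t_k$ is the loop $\Lambda_k$. The sign $\sigma_k$ is $+1$ if the spin structure bounds along $\Lambda_k$, and $-1$ otherwise. We work over $\mathbb Z$.

Let $\mathcal M(J)$ be the space of $J$-holomorphic disks $u:(D,\partial D)\to(X,L)$ with any number of corners, $\mu(u)=2$ and $u(1)=\zeta$, modulo $\operatorname{Aut}(D,1)$. Reading the arcs and corners of $u$ in order gives a monomial $[\partial u]\in CE$.

**Theorem A** ([DET, Theorem 1.1]). *For generic admissible $J$, the space $\mathcal M(J)$ is a compact oriented $0$-manifold, and*
$$W_L(\zeta)=\sum_{u\in\mathcal M(J)}\pm[\partial u]$$
*is a cycle of degree $0$. Its class in $H_0(CE)$ is independent of $J$ and is preserved by Hamiltonian isotopies of $L$, indeed by all symplectomorphisms.*

In [DET] corners are treated as punctures, which requires choosing a model for the ends of $L^\circ$. The authors start from an admissible $J$ and splice in a Lagrangian cobordism to make the Reeb chords nondegenerate. We omit the splicing. Section 7 shows that an admissible $J$ is already cylindrical for nondegenerate contact forms arbitrarily close to the round one, and that $\mathcal M(J)$ is then exactly the space of punctured disks. The hypotheses on $L$ and the target algebra are unchanged.

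### Previous work and what is new

The only earlier proof I know is that of [DET]. It uses:

- a bound on the number of corners, following [CEL], and Gromov compactness with constant components;
- a somewhere-injectivity lemma proved with rectifiable currents (see [Pe] for a general structure theorem);
- weighted Sobolev spaces;
- the spliced cobordism, whose Maslov class is computed by stretching;
- SFT compactness and gluing.

The extensions [AE, CDG] also work within SFT. Palmer and Woodward [PW] generalize the related surgery formula, again by gluing.

What is new here is the proof, which uses none of these tools. Its main steps are a chart that contains the collision of two corners (§3) and a direct computation of the signs there (§6). Section 8 adds a short independent proof of the main application in [DET], and extends it to conics.

Several ingredients are borrowed. A square-root model for colliding corners appears in [CELN], where it accompanies a gluing argument. The slice in §4 is the Szegő–Hersch center of mass (see [La]). Section 5 combines automatic transversality [HLS] with the algebraic geometers' observation that rational curves through a very general point are free.

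### Standard facts used

Besides the implicit function and Sard–Smale theorems, we use the following facts. None involves corners. A *bundle pair* $(E,F)$ is a complex bundle over $D$ with a smooth maximal totally real subbundle over $\partial D$.

**(S1)** Elliptic regularity, unique continuation and Riemann–Roch [MS]. On a rank two pair, a real Cauchy–Riemann operator restricted to sections vanishing at $1$ has index $\mu(E,F)$.

**(S2)** Let $w\not\equiv0$ be a section of a rank one pair with $|\bar\partial w|\le C|w|$. Its zeros have positive order, and their total order, with interior zeros counted twice, is $\mu(E,F)$ [HLS; MS, App. C].

**(S3)** A trivialization of $F$ orients the determinant line of the operator in (S1), continuously in families. Adding a full turn to the trivialization reverses the orientation [FOOO, §8.1].

**(S4)** Simple spheres through a given point are transversely cut out for generic $J$ and for generic paths of $J$. Area lost at an interior point in a limit of holomorphic maps is carried by a connected tree of spheres attached to the limit [MS, Ch. 3–5].

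**(S5)** Morrey's lemma: a bound $\int_{D\cap B_r}|du|^2\le Kr^{2\alpha}$ on all small balls bounds the local $C^\alpha$ seminorm by a multiple of $\sqrt K$ [GT, Theorem 7.19].

## 2. The relation in geometric form

On $\mathbb C^2$ put
$$\langle x,y\rangle=x_1y_1+x_2y_2,\qquad R(x_1,x_2)=(-x_2,x_1).$$
Then $\langle x,Rx\rangle=0$ and $\det(x,Rx)=\langle x,x\rangle$. Attach the link circles to $L^\circ$ as its boundary. Put $o_1=(1,0)\in\Lambda_1$ and $o_2=-io_1\in\Lambda_2$.

A *framed path* is a path in this surface with a nowhere zero vector field $\nu$ along it. At a base point, $\nu$ must equal a fixed vector. At an endpoint $x$ on a link, $\nu$ must point along $Rx$.

Choose framed reference paths from the base points to the points $o_k$. A framed path whose ends are base points or points $o_k$ then closes up to a framed loop $(\gamma,\nu)$. Give it the value $\pm\gamma\in CE$, with sign $+$ exactly when the frame determined by $\nu$ lifts to a loop in the spin structure. Values are multiplicative and homotopy invariant. They change sign when $\nu$ is given a full turn.

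Let $r_\theta$ be the path $e^{\phi R}x$, with $\phi$ running from $0$ to $\theta$, framed by $Re^{\phi R}x$. Its starting point $x$ will be clear from context. Orient $t_k$ like $r_{2\pi}$. The framing of $r_{2\pi}$ turns once, so its value at $o_k$ is $-\sigma_kt_k$. Thus in $H_0(CE)$,
$$pq=1+r_{2\pi},\qquad qp=1+r_{2\pi}.\tag{3}$$

A *broken loop* at $\zeta$ consists of framed paths separated by *jumps* $j$, each going from a point $x$ of a link to $-ix$. Evaluate a jump by
$$j=r_{-\theta}\,p\,r_\theta\quad\text{if }x=e^{\theta R}o_1,\qquad j=r_{-\theta}\,q\,r_{\theta-\pi}\quad\text{if }x=e^{\theta R}o_2,$$
where $-\pi<\theta\le\pi$. The value of a broken loop is then a signed monomial of degree 0.

**Lemma 1.** *In $H_0(CE)$, the value of a broken loop is invariant under homotopies, during which the jumps may slide. Inside any broken loop,*
$$jj=r_\pi+r_{-\pi}.\tag{4}$$

*Proof.* By (3), $r_{2\pi}p=pqp-p=pr_{2\pi}$, and likewise for $q$. So the formulas for $j$ are $2\pi$-periodic in $\theta$, which gives homotopy invariance. Starting on either sheet, they give
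$$jj=r_{-\theta}(1+r_{2\pi})r_{\theta-\pi}=r_{-\pi}+r_\pi.\qquad\square$$

## 3. Disks near a double point

Fix the Darboux charts and small disjoint closed balls in them, away from $\zeta$. Let $\mathcal J$ be the contractible space of tame structures equal to $i$ on the balls. In §§3–4, $J\in\mathcal J$ may depend smoothly on the point of $D$.

A *disk* is a nonconstant continuous map $u:(D,\partial D)\to(X,L)$ that is smooth and $J$-holomorphic except at its *singular points*, the boundary points sent to double points. Spaces of disks carry the uniform topology. Near a boundary point we use a coordinate $z$ in the upper half-plane.

**Lemma 2.** *Near a singular point $c$, the function $N=\langle u,u\rangle$ extends holomorphically across $\mathbb R$, with a zero of finite order $m$ at $c$. Moreover*
$$u=(z-c)^{m/2}v,$$
*where $v$ is holomorphic, maps real points into one sheet, and has $\langle v,v\rangle\ne0$.*

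*Proof.* The functions $u_1^2,u_2^2$ are real on $\mathbb R$, so they extend by Schwarz reflection. On $\mathbb R$ we have $|N|=|u|^2$. Hence $N\not\equiv0$ by unique continuation, and each $u_k^2$ vanishes to order at least $m$. So $v$ is bounded.

At real points other than $c$, $v$ lies in $\mathbb R^2\cup i\mathbb R^2$. The function $\langle v,v\rangle=N/(z-c)^m$ has constant sign there, so $v$ stays in one sheet. Reflect $v$ and remove the singularity. $\square$

Thus a disk has finitely many singular points. Call $m$ the *multiplicity*, and call the point *simple* if $m=1$. At a simple point the boundary arrives from the direction $iv(c)$ and leaves in the direction $v(c)$. This corner is a jump in the sense of §2.

### Charts

Fix a disk $u_0$. Center a coordinate half-disk $H=\{|z|\le3,\ \operatorname{Im}z\ge0\}$ at each singular point. Take it so small that $u_0(H)$ is close to the double point and $N$ has no other zero in $|z|\le3$.

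Let $\mathcal B$ be the Banach manifold of maps $\tilde u$ near $u_0$, with boundary on $L$, that are $W^{1,4}$ away from the singular points and have the form $z^{m/2}v$ on each $H$. Here $v\in W^{1,4}$ has boundary values in the sheet given by Lemma 2.

On each $H$ we replace $z^{m/2}$ by a matrix $G_\lambda$ with small real parameters $\lambda$. There are two models:

$$\text{(i)}\quad G=(z-c)^{m/2};\qquad\qquad\text{(ii)}\quad G=\sqrt{(z-c)^2-\varepsilon}+\tau R\quad(m=2).$$

In (ii) the root is asymptotic to $z$. On $|z|\ge\frac12$ the matrix $z^{-m/2}G_\lambda$ is holomorphic, real on $\mathbb R$, smooth in $\lambda$, and the identity at $\lambda=0$.

Take a real cutoff $\chi$ equal to $1$ on $|z|\le1$ and to $0$ on $|z|\ge2$. Put $M_\lambda=1+\chi\,(z^{-m/2}G_\lambda-1)$, and define
$$u=G_\lambda v\ \text{ on }|z|\le1,\qquad u=M_\lambda\tilde u\ \text{ on }1\le|z|\le3,\qquad u=\tilde u\ \text{ elsewhere}.$$
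In model (ii) we form $u$ only when $(\varepsilon,\tau)$ lies in the tripod
$$Y=\{\varepsilon=0\}\cup\{\tau=0,\ \varepsilon\ge0\}.$$
Then $u$ has boundary on $L$. It is holomorphic exactly when
$$\bar\partial_J\tilde u+M_\lambda^{-1}(\bar\partial M_\lambda)\,\tilde u=0.\tag{5}$$
The second term is supported in the half-annuli $1\le|z|\le2$. On $H$ we divide (5) by $z^{m/2}$, so near $0$ it reads $\bar\partial v=0$.

Equation (5) is therefore a smooth Fredholm equation on a fixed domain with smooth boundary conditions. It is defined for all small $\lambda$, including those outside $Y$.

**Lemma 3.**

*(a) With model (i) everywhere, the solutions of (5) near $(0,u_0)$ correspond homeomorphically to the disks near $u_0$ with the same list of multiplicities.*

*(b) Suppose all $m\le2$. Use (i) where $m=1$ and (ii) where $m=2$. Then the solutions with $(\varepsilon,\tau)\in Y$ correspond homeomorphically to all disks near $u_0$.*

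*Proof.* Let $u$ be a disk uniformly close to $u_0$. It is $C^\infty$-close away from the singular points of $u_0$. By Rouché's theorem, $N$ has exactly $m$ zeros near the center of each $H$, and they are symmetric under conjugation.

If they coincide at a point $c$, as they must in (a) or when $m=1$, Lemma 2 gives $u=(z-c)^{m/2}v$. If $m=2$ and the zeros are real points $c\pm\sqrt\varepsilon$, it gives $u=\sqrt{(z-c)^2-\varepsilon}\;v$.

If $m=2$ and the zeros are not real, then $u$ has boundary on one sheet and extends by reflection. The two factors of $N=(u_1+iu_2)(u_1-iu_2)$ have conjugate zeros, say $c-i\tau$ and $c+i\tau$ respectively. The matrix $G=z-c+\tau R$ multiplies the coordinates $x_1\pm ix_2$ by $z-c\pm i\tau$. So $v=G^{-1}u$ is holomorphic, with boundary on that sheet.

In each case $u$ determines $\lambda$ continuously. It determines $v$ continuously too, by the maximum principle on $|z|\le1$. This inverts the construction above. $\square$

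### Linearization

Let $(E_u,F_u)$ be the pair $u^*(TX,TL)$, extended over each singular point $c$ by the frame
$$\bigl(u/(z-c),\ Ru\bigr).\tag{6}$$
The linearized operator $D_u$ is $\bar\partial$ in this frame, so it is an ordinary real Cauchy–Riemann operator on $E_u$.

The two sheets have the same determinant line $\mathbb R\subset\det\mathbb C^2$. So $u^*(\det TX,\det TL)$ is a bundle pair, and its Maslov index is $\mu(u)$. This agrees with the definition in [DET], where each corner contributes $-1$ from a short path and $+1$ from a correction term. The frame (6) has determinant $N/(z-c)$, so
$$\mu(E_u,F_u)=\mu(u)-\sum(m-1),\tag{7}$$
where the sum is over the singular points.

In the chart of Lemma 3(a), the linearization of (5) has the same kernel and index as $D_u$. Indeed, near $c$ the infinitesimal solutions are
$$\dot u=-\tfrac m2\,\dot c\,\frac{u}{z-c}+(z-c)^{m/2}\dot v,$$
and these are exactly the holomorphic sections of $(E_u,F_u)$. As for the index, $T\mathcal B$ uses the frames $(u,Ru)$, which give Maslov index $\mu(u)-\sum m$, and each parameter $c$ adds one. So one operator is surjective if and only if the other is. The same holds after adding the parameter and constraints used below.

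## 4. A slice and compactness

From now on all disks have area 1, that is, Maslov index 2.

On each ball replace $\omega=d\lambda_0$ by $d(\varphi(|x|^2)\lambda_0)$. Here $\lambda_0$ is the radial primitive, and $\varphi$ increases from $0$ near the center to $1$ near the boundary. Call the resulting form $\omega'$. It is nonnegative on complex lines, because $d|x|^2\wedge\lambda_0$ is. Since $\lambda_0$ vanishes on $L$, the form $u^*\omega'$ is a probability measure on $D$. It satisfies $u^*\omega'\le Cu^*\omega$. Put
$$\beta(u)=\int_D z\;u^*\omega'\in\mathbb C.$$
We take each $H$ small enough that $\omega'$ vanishes near $u_0(H)$. Then $\beta$ is smooth in our charts and does not involve $\lambda$.

**Lemma 4.** *Each $\operatorname{Aut}(D,1)$-orbit meets $\{\beta=0\}$ exactly once, transversely and always with the same sign.*

*Proof.* Each element of $\operatorname{Aut}(D,1)$ is $z\mapsto(z-a)/(1-\bar az)$, with $|a|<1$, followed by a rotation determined by $a$. So we count the zeros of
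$$\Phi(a)=\int_D\frac{z-a}{1-\bar az}\;u^*\omega'.$$
This map extends continuously to $|a|=1$, where it equals $-a$. So it has degree one. Move any zero to $a=0$ by reparametrizing. The derivative there is $b\mapsto-b+\bar b\int z^2u^*\omega'$, with determinant $1-|\int z^2u^*\omega'|^2>0$. Hence there is exactly one zero. $\square$

Call $u$ *normalized* if $u(1)=\zeta$ and $\beta(u)=0$.

**Lemma 5.** *Let $J_n\to J$, and suppose that no $J|_{z=0}$-holomorphic sphere of area $1$ passes through $\zeta$. Then any sequence of normalized $J_n$-disks has a subsequence converging uniformly to a normalized $J$-disk.*

*Proof.* For $z_0\in D$ and $r\le1$, let $e(r)$ be the symplectic area of $u_n$ on $D\cap B_r(z_0)$. Let $\ell(r)$ be the length of $u_n$ on $D\cap\partial B_r(z_0)$. This curve is a loop or an arc with ends on $L$.

The sheets are transverse, so a short arc can be closed by a path in $L$ of length $O(\ell)$. A short loop bounds a disk of area $O(\ell^2)$. Capping off therefore gives a sphere or a disk with corners, of area $e+O(\ell^2)$. By (1) and Cauchy–Schwarz,
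$$\min(e,1-e)\le C'\ell^2\le C\,r\,e'(r)$$
for almost every $r$, with uniform constants. The first inequality is trivial when $\ell$ is not small. If $e(r_0)\le1-\eta$, then $\eta e\le Cre'$ for $r\le r_0$, and so
$$e(r)\le e(r_0)\,(r/r_0)^{\eta/C}.\tag{8}$$

We claim that $e(r_0)\le1-\eta$ holds for some $r_0,\eta>0$ independent of $n$ and $z_0$. Otherwise a subsequence of $u_n^*\omega$ converges to a point mass. Then $u_n^*\omega'$ converges to the same point mass, and $\beta=0$ places it at $0$. By (8) and (S5), $u_n\to\zeta$ locally uniformly on $D\setminus\{0\}$. By (S4), applied to the graphs, and by (1), a sphere of area 1 passes through $\zeta$. This is excluded, which proves the claim.

Now (8), (S5) and Arzelà–Ascoli give a uniform limit $u$ with $u(1)=\zeta$. Convergence is smooth away from the singular points of $u$, which are finite in number by Lemma 2. By (8) no area is lost at them. So $u$ has area 1 and $\beta(u)=0$. $\square$

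## 5. Generic $J$ and the potential

In this section $J\in\mathcal J$ does not depend on the domain. Call it *regular* if both of the following hold:

- no sphere of area 1 passes through $\zeta$;
- every $u\in\mathcal M(J)$ has only simple singular points, and $D_u$ is surjective on sections vanishing at $1$.

**Proposition 6.** *Regular structures are open and dense in $\mathcal J$. For regular $J$, the space $\mathcal M(J)$ is finite.*

*Proof.* Finiteness and openness follow from Lemmas 3–5 and compactness for spheres. We prove density.

A sphere of area 1 is simple and has $c_1=1$. Those through $\zeta$ have expected dimension $-2$. By (S4) we may assume there are none through $\zeta$, and hence none through nearby points. We now fix $J$ and vary the point.

*Step 1. For almost every $\zeta'\in L$ near $\zeta$ and every disk $u$ with $u(1)=\zeta'$, evaluation at $1$ maps $\ker D_u$ onto $T_{\zeta'}L$.*

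In the chart of Lemma 3(a) at a disk $u$, project equation (5) onto the image of its linearization. The projected equation cuts out a smooth manifold $K$ of dimension $\dim\ker D_u$ that contains all nearby solutions. At each solution $u'$ with the same kernel dimension, $T_{u'}K=\ker D_{u'}$. Countably many such $K$ cover the disks with given multiplicities and kernel dimension. Apply Sard's theorem to evaluation at $1$ on each $K$.

*Step 2. Every such disk satisfies the second condition of regularity.*

Write $D_u=\bar\partial+A$ with $A$ antilinear. By Lemma 2, $du$ is a smooth map of pairs $TD\to E_u$. Reparametrization invariance gives $D_u(du(V))=du(\bar\partial V)$ for every vector field $V$. The right side is complex linear in $V$, so $A\circ du=0$ and $du$ is holomorphic.

For $\xi\in\ker D_u$ consider the Wronskian $w_\xi=du\wedge\xi$. It is a section of the rank one pair $\operatorname{Hom}(TD,\det E_u)$, whose Maslov index is $-\sum(m-1)$ by (7). Since $A$ kills the image of $du$,
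$$|\bar\partial w_\xi|=|du\wedge A\xi|\le C|w_\xi|.$$
By Step 1, two elements of the kernel form a frame near $1$, so some $w_\xi\not\equiv0$. By (S2), all $m=1$, and
$$\text{every Wronskian is either nowhere zero or identically zero.}\tag{9}$$
In particular $du$ is nowhere zero in $E_u$.

If $\xi(1)=0$, then $w_\xi\equiv0$. So $\xi=du(V)$ for some $V$ in the Lie algebra of $\operatorname{Aut}(D,1)$. On sections vanishing at $1$, the operator $D_u$ thus has a 2-dimensional kernel and index 2. It is therefore surjective.

Finally, move $\zeta'$ to $\zeta$ by a $C^\infty$-small Hamiltonian diffeomorphism that preserves $L$ and is supported near $\zeta$. The pushforward of $J$ is regular. $\square$

### Signs

Let $u$ have only simple singular points. Choose a nowhere zero section $\nu$ of $F_u$ that equals $Ru$ near the corners and the fixed vector at $1$. This choice does two things.

- It makes $\partial u$ a broken loop, with a value $[\partial u,\nu]=\pm[\partial u]\in CE$.
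- It trivializes $F_u$, which is orientable because its Maslov index is 2 and is oriented at $1$. So it orients the determinant line, by (S3).

Two choices of $\nu$ differ up to homotopy by full turns along arcs. Each turn reverses both the value and the orientation.

For regular $J$, let $\operatorname{sgn}_\nu(u)=\pm1$ compare this orientation of $\{\xi\in\ker D_u:\xi(1)=0\}$ with a fixed orientation of the Lie algebra of $\operatorname{Aut}(D,1)$. Define
$$W(J)=\sum_{u\in\mathcal M(J)}\operatorname{sgn}_\nu(u)\,[\partial u,\nu].$$
Each term is independent of $\nu$. For a disk without corners this is the usual sign given by the spin structure, and the rule $\nu=Ru$ fixes the convention at corners. The element $W(J)$ has degree 0. It is a cycle because $CE$ vanishes in negative degrees.

## 6. Invariance

Let $J^0,J^1\in\mathcal J$ be regular. By (S4), join them by a path along which no sphere of area 1 passes through $\zeta$; the expected dimension of such spheres is $-1$. Perturb the path to a family $J_{s,z}\in\mathcal J$, with $s\in[0,1]$ and $z\in D$, leaving it unchanged at $s=0,1$ and at $z=0$. Put
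$$\mathbf M=\{(s,u): u\text{ is a normalized }J_{s,z}\text{-disk}\}.$$
This space is compact by Lemma 5. By Lemma 4, its parts over $s=0,1$ are $\mathcal M(J^0)$ and $\mathcal M(J^1)$.

With the multiplicities fixed, the linearization is
$$\mathbf D_u(\dot s,\xi)=\bigl(D_u\xi+\dot s\,\partial_s\bar\partial_{J_s}u,\ d\beta(\xi)\bigr),\qquad\xi(1)=0.$$
By (7) it has index $1-\sum(m-1)$.

**Lemma 7.** *For a generic perturbation, every $\mathbf D_u$ is surjective.*

*Proof.* At $s=0,1$ this follows from regularity. Elsewhere, by Sard–Smale in countably many charts of Lemma 3(a), it suffices to prove surjectivity when the family $J$ also varies.

Let $(\eta,b)$, with $b\in\mathbb C$, annihilate the image. Choose an interior open set $U$ near $1$ on which $u$ is an immersion and avoids the balls. Varying $J_{s,z}$ for $z\in U$ gives $\eta|_U=0$.

For $\xi$ supported in $U$ we have $d\beta(\xi)=-\int dz\wedge\omega(\xi,du)$. Here $\omega(\xi,du)$ can be any real 1-form supported in $U$, so $b=0$. Then $\eta$ solves the adjoint Cauchy–Riemann equation, and unique continuation gives $\eta=0$. $\square$

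Hence $\sum(m-1)\le1$ on $\mathbf M$. Where all singular points are simple, $\mathbf M$ is a 1-manifold by Lemma 3(b), with boundary at $s=0,1$. Call its components *edges*.

Along an edge, a continuous local choice of $\nu$ gives an orientation and a class $[\partial u,\nu]\in H_0(CE)$. The class is locally constant by Lemma 1. A change of $\nu$ reverses both or neither. So each edge carries a well-defined *flow* with values in $H_0(CE)$.

At each remaining point $(s_0,u_0)$, exactly one singular point has $m=2$, and $\mathbf D_{u_0}$ is invertible. Call these points *vertices*.

**Proposition 8.** *Exactly three half-edges meet at each vertex, and the flow is conserved there.*

*Proof.* Use model (ii) at the point with $m=2$. For $\varepsilon=\tau=0$ it is model (i), so the linearization in the variables other than $(\varepsilon,\tau)$ is invertible. The implicit function theorem gives a unique nearby normalized solution of (5) for each small $(\varepsilon,\tau)$, depending smoothly on these parameters. By Lemma 3(b), a neighborhood of the vertex in $\mathbf M$ is a neighborhood of $0$ in $Y$. Its three legs are $\tau>0$, $\tau<0$ and $\varepsilon>0$.

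*The words.* Choose $\nu=Ru$ on $H\cap\mathbb R$. On the rest of $\partial D$ choose $\nu$ continuously over the tripod. Near $0$ we have $u=Gv$ with $v\ne0$.

On the legs $\pm\tau>0$, the matrix $G(x)$ is a positive multiple of the rotation by $\arg(x-c+i\tau)$. So the boundary makes the half turn $r_{\mp\pi}$. On the leg $\varepsilon>0$, the scalar $G(x)$ is negative, then positive imaginary, then positive. So the boundary makes two jumps. The three classes are therefore
$$w\,r_{-\pi}\,w',\qquad w\,r_\pi\,w',\qquad w\,jj\,w',$$
with common initial and final parts $w,w'$.

By (4), it remains to show that $\nu$ orients both $\tau$-legs toward the vertex and the $\varepsilon$-leg away from it, or the reverse.

*A connected family of operators.* Put
$$\Delta=\tau^2-\varepsilon,\qquad P=(z-c)^2+\Delta.$$
Then $G^TG=P$, so $N=P\langle v,v\rangle$ near $0$. For $u$ in the tripod and $\kappa\in\mathbb R$, set
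$$f_1=\frac{u+\kappa(z-c)Ru}{P},\qquad f_2=Ru.$$
This is a holomorphic frame on $H\cap\{|z|\ge\frac12\}$, tangent to $L$ on the boundary. Use it to extend $E_u$ from outside over the half-disk $|z|<\frac12$.

We obtain a continuous family of bundle pairs and operators $\mathbf D_{u,\kappa}$. All of them are oriented by $\nu$, which equals $f_2$ on $H\cap\mathbb R$. Restrict to the connected set of parameters where $u$ is near $u_0$ and $|\kappa\Delta|$ is small. This set contains the operators $\mathbf D_u$ of all three legs:

- On the $\varepsilon$-leg take $\kappa=0$. The frame $(u/P,Ru)$ defines the same extension as (6) at both corners.
- On the $\tau$-legs take $\kappa=1/\tau$, so that $\kappa\Delta=\tau$. Then $f_1=Rv/\tau$ and $\det(f_1,f_2)=\langle v,v\rangle\ne0$ near $0$. So $(f_1,f_2)$ is a frame of $u^*TX$.

In particular, every $\mathbf D_{u,\kappa}$ has index one.

*A nonvanishing functional.* Let $(\dot s,\xi)\in\ker\mathbf D_{u,\kappa}$. On $H$ write $\xi=g_1f_1+g_2f_2$, with $g_1,g_2$ holomorphic and real on $\mathbb R$. We claim that $g_1(c)=0$ forces $(\dot s,\xi)=0$.

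If $g_1(c)=0$, then $\xi$ is also a holomorphic combination of $f_2$ and
$$f_1'=(z-c)f_1-\kappa f_2=\frac{(z-c)u-\kappa\Delta\,Ru}{P}.$$
On $|z|\ge\frac12$ the frame $(f_1',f_2)$ is close to $(u_0/z,Ru_0)$, which defines $E_{u_0}$. So $(\dot s,\xi)$ lies in the kernel of an operator close to the invertible operator $\mathbf D_{u_0}$. This proves the claim.

It follows that all the $\mathbf D_{u,\kappa}$ are surjective with one-dimensional kernel. By connectedness, $g_1(c)$ has the same sign on all positively oriented kernel vectors.

*The signs.* Let $\xi=\dot u$ be the outward tangent vector to a leg, parametrized by $|\tau|$ or by $\varepsilon$. Since $\langle Ru,u\rangle=0$,
$$2g_1=2P\,\frac{\langle\dot u,u\rangle}{N}=P\,\frac{\dot N}{N}=\dot P+2P\,\frac{\langle\dot v,v\rangle}{\langle v,v\rangle}.$$
At $z=c$ this gives $2g_1(c)=\dot\Delta+O(|\Delta|)$. On both $\tau$-legs it equals $2|\tau|+O(\tau^2)>0$. On the $\varepsilon$-leg it equals $-1+O(\varepsilon)<0$. This is the required pattern of orientations. $\square$

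**Proof of Theorem A.** Section 5 proves everything except invariance. The space $\mathbf M$ is a finite graph, possibly with some circle components. Up to one universal sign, the flow entering at $s=0$ is $[W(J^0)]$ and the flow leaving at $s=1$ is $[W(J^1)]$. By Proposition 8 they are equal. This applies to any two regular structures admissible for the same charts, after shrinking the balls.

A symplectomorphism transports the charts, $J$, the spin structure, the reference paths and the disks. So it transports $W$, and it only remains to remove the dependence on the charts.

Compose one chart with multiplication by $i$ or with a real reflection if necessary; neither affects admissibility. We may then assume that the transition germ $\psi$ between two charts preserves each sheet and its orientation. Join $\psi$ to its linear part by $\psi(tx)/t$. Then join the linear part to the identity within $GL_2^+(\mathbb R)$, acting on $T^*\mathbb R^2$.

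These symplectic germs preserve both sheets, so their generating Hamiltonians, normalized at $0$, vanish on $L$. Cutting them off gives an isotopy that preserves $L$, is supported near the double point, and carries one chart to the other. It carries the reference paths along and acts trivially on $\pi_1(L^\circ)$. Hence both charts give the same class. $\square$

## 7. Corners as punctures

We now check that $\mathcal M(J)$ is the moduli space of punctured disks for a nondegenerate cylindrical end.

Let $\rho<1$ be irrational and close to 1. On $S^3$ put $\alpha=\lambda_0/(|x_1|^2+\rho|x_2|^2)$. Up to a time scale, its Reeb flow is $(e^{it}x_1,e^{i\rho t}x_2)$. All closed orbits and all chords of the Hopf link lie in the coordinate axes. They are nondegenerate, because the normal line turns by an irrational multiple of $\pi$.

The flow $(e^rx_1,e^{\rho r}x_2)$ identifies $\mathbb C^2\setminus0$ with $\mathbb R\times S^3$, and the sheets with the cylinder over the link. It preserves $i$. Moreover $i$ preserves the contact planes and sends $\partial_r$ to the Reeb field, with the same time scale. So every admissible $J$ is cylindrical for $\alpha$.

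A disk with negative boundary punctures extends continuously over them. Conversely, by Lemma 2, our disks are asymptotic to chords at their singular points.

For generic $J$, no disk in $\mathcal M(J)$ meets a double point at an interior point or has a corner tangent to the second axis. To see this, impose either condition in Step 1 of Proposition 6. Its linearization forces the Wronskian to vanish at the point concerned. The nonzero Wronskian supplied by Step 1 then contradicts (9).

Thus $\mathcal M(J)$ is exactly the space of punctured Maslov index 2 disks through $\zeta$. Its punctures lie at the four shortest chords of each link. These are the jumps from $\pm o_1$ and $\pm o_2$, which §2 expresses in terms of $p$ and $q$.

## 8. The application to Whitney spheres

Let $(a,b,c)$ be a Markov triple and put $c'=3ab-c$. Let $L\subset\mathbb CP^2$ be the Whitney sphere $L[(a,b,c),(a,b,c')]$ of [DET]. The case $d=1$ below is their theorem on non-displaceability from lines. For conics they give examples. The proof is independent of §§2–7.

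**Proposition 9.** *If a symplectomorphism moves $L$ off a complex curve $C$ of degree $d\le2$, then $c$ or $c'$ divides $d$.*

We use the following facts about Vianna's monotone torus $T=T(a,b,c)$ [V, §§2 and 4; PT, §4].

- There are three Maslov index 2 classes $B_1,B_2,B_3$ with nonzero disk counts. Their boundaries $n_k$ are the primitive normals of the moment triangle of $\mathbb CP(a^2,b^2,c^2)$, so $a^2n_1+b^2n_2+c^2n_3=0$.
- The Lagrangian disk $\delta$ that defines the mutation $c\mapsto c'$ has boundary parallel to $n_1-n_2$.

By definition, $L$ is obtained from $T$ by collapsing $\delta$. Zero-area surgery recovers $T$ and $\delta$ inside any neighborhood of $L$.

*Proof.* We may assume $T\cup\delta$ misses $C$. Each $B_k$ has a holomorphic representative, so $l_k=B_k\cdot C\ge0$.

A class in $H_2(\mathbb CP^2,T;\mathbb Q)$ is determined by its boundary and its area. So $B_1-B_2$ is a multiple of $[\delta]$, which gives $l_1=l_2$. The class $a^2B_1+b^2B_2+c^2B_3$ has no boundary and has Maslov index $6abc$, so it is $abc$ times the class of a line. Intersecting with $C$ and using $a^2+b^2=cc'$, we get
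$$c'l_1+c\,l_3=d\,ab.$$
Since $c+c'=3ab>d\,ab$, one of $l_1,l_3$ vanishes. So $c$ or $c'$ divides $d\,ab$. Both are coprime to $ab$, because the entries of a Markov triple are pairwise coprime. $\square$
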